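\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\caD}{{\mathcal D}}
\newcommand{\caK}{{\mathcal K}}
\newcommand{\caN}{{\mathcal N}}
\newcommand{\caQ}{{\mathcal Q}}
\newcommand{\caV}{{\mathcal V}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Two-sided landscape bounds without a Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
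\maketitle

\begin{abstract}
We compare the eigenvalue counting function of a Schr\"odinger operator $H$ on an open subset of $\bbR^d$ with the volume of the sublevel sets of the effective potential $1/u$, where $Hu=1$. For every nonnegative potential, the two are comparable with constants depending only on $d$. For potentials of either sign, they are comparable, uniformly under nonnegative perturbations, if and only if the heat kernel of $H$ is bounded by a multiple of $t^{-d/2}$. This contains the theorem of Bachmann, Froese and Schraven, who assume a Harnack-Moser inequality for $u$. For nonnegative potentials we further obtain two-sided Lieb-Thirring bounds in which the factors multiplying $1/u$ are optimal on both sides, and we remove the doubling condition from the landscape law of David, Filoche and Mayboroda.
\end{abstract}

\section{Introduction}\label{sect:intro}

The inequalities
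\begin{equation}\label{first}
\inf\frac1u\leq \inf\mathrm{spec}(H)\leq\Lambda_d\inf\frac1u
\end{equation}
relate the ground state energy of a positive Schr\"odinger operator $H=-\Delta+V+M$ to its \emph{landscape function}, or \emph{torsion function}, which solves $Hu=1$. They hold whenever $V+M\geq0$, with a constant that depends only on the dimension~\cite{vdBC,Vogt}. We write $\Lambda_d$ for the best such constant, over all open sets and all such potentials. By~\cite[Lemma 1.4, Theorem 1.5]{Vogt},
\begin{equation*}
\frac d8\leq\Lambda_d\leq\frac d8+0.61\sqrt d+1.
\end{equation*}

In this work, we extend~\eqref{first} to the whole spectrum, in the same generality and with the same factors $1$ and $\Lambda_d$. For instance, if $d\geq3$ and $V+M\geq0$, then the number $\caN(\mu)$ of eigenvalues up to $\mu$ satisfies
\begin{equation}\label{Weyl}
c_d\int\Big(\mu-\frac{\Lambda_d}{u}\Big)_+^{d/2}\leq\caN(\mu)\leq C_d\int\Big(\mu-\frac1u\Big)_+^{d/2}
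\end{equation}
for all $\mu$. We also determine the class of sign-changing potentials for which the sublevel sets of the \emph{effective potential} $\frac1u$ control $\caN$ in a stable way.

The landscape function was introduced as a tool for localization in~\cite{FM}, and the numerical experiments of~\cite{ADJMF} suggested that Weyl's formula with $\frac1u$ in place of the potential approximates $\caN$ at all energies. The landscape law of David, Filoche and Mayboroda~\cite{DFM}, see also~\cite{AFMWZ} for lattice models, compares $\caN$ with the number of boxes that meet a sublevel set of $\frac1u$, for nonnegative potentials on a torus. Its lower bound contains a negative correction term. That term is removed in~\cite{DFM} if $u^2$ satisfies a doubling condition, and in expectation for potentials of Anderson type. Box counting goes back to Fefferman and Phong~\cite{Fefferman}. For other effective potentials giving two-sided estimates, we refer to the recent~\cite{FNR,NR}.

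The works closest to ours are those of Bachmann, Froese and Schraven, who replaced the number of boxes by the volume of the sublevel set. In~\cite{BFS1}, the potential is nonnegative and satisfies a Kato-type and a doubling condition; see also~\cite{Poggi} for the landscape function in infinite volume. In~\cite[Theorem 2.1]{BFS2}, the operator is only semi-bounded, but $u$ is assumed to satisfy the Harnack-Moser inequality
\begin{equation}\label{HM}
\sup_Qu\leq C_{HM}\Big(\inf_Qu+\ell(Q)^2\Big)
\end{equation}
on all cubes $Q$, of any sidelength $\ell(Q)$. The constants in the resulting bounds depend on $C_{HM}$.

These lower bounds are proved by cutting off $u$ to produce a trial function in each box, which is why the oscillation of $u$ must be controlled. We argue in the opposite direction. A bound on $\caN(\mu)$ limits the measure of the set of centres of balls that support a state of energy below $\mu$. Wherever this set has small density at all scales, we show that $u$ grows at most quadratically, and then that it exceeds the bound given by~\eqref{first} only by an exponentially small amount. The maximal inequality controls the measure of the remaining points.

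The results are stated in Section~\ref{sect:results}. Section~\ref{sect:CLR} proves the two-sided bound under a heat kernel condition. In Section~\ref{sect:heat} we show that this condition is necessary, and we verify it for Kato-class potentials and under~\eqref{HM}. Section~\ref{sect:boxes} deals with box counting, Section~\ref{sect:examples} with counterexamples, and Section~\ref{sect:LT} with the Lieb-Thirring bounds.

\section{Results}\label{sect:results}

Let $\Omega\subseteq\bbR^d$ be open and nonempty, and let $V\in L^1_{\mathrm{loc}}(\Omega)$ be real. We assume that the form $\int(|\nabla f|^2+V|f|^2)$ on $C_c^\infty(\Omega)$ is bounded below and closable. Its closure defines $-\Delta+V$, whose spectrum starts at $E_0$. We fix $M>-E_0$ and let
\begin{equation*}
H=-\Delta+V+M,\qquad\lambda(H)=\inf\mathrm{spec}(H)>0.
\end{equation*}
The closed form of $H$ is denoted by $\frh$. The landscape function is the increasing limit
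\begin{equation*}
u_H=\lim_{L\to\infty}H^{-1}\ind_{\Omega\cap B(0,L)},
\end{equation*}
which is finite and positive almost everywhere in $\Omega$ by Lemma~\ref{lm:landscape}. We compare
\begin{equation*}
\caN_H(\mu)=\dim\mathrm{Ran}\,\ind_{(-\infty,\mu]}(H)\qquad\text{and}\qquad\caV_H(\mu)=\Big|\Big\{x\in\Omega:\frac1{u_H(x)}\leq\mu\Big\}\Big|,
\end{equation*}
both of which may be infinite. The index $H$ is dropped when there is no ambiguity.

The letter $W$ always stands for a bounded measurable function $W\geq0$. The operator $H+W$ is again of the above type, and we set
\begin{equation*}
\Lambda(H)=\sup_W\ \lambda(H+W)\,\|u_{H+W}\|_\infty.
\end{equation*}
In particular, $\Lambda(H)\leq\Lambda_d$ if $V+M\geq0$. The condition that replaces~\eqref{HM} is
\begin{equation}\label{K}
\|e^{-tH}\|_{L^1\to L^\infty}\leq K(4\pi t)^{-d/2}\qquad\text{for all }t>0.\tag{K}
\end{equation}
It passes from $H$ to $H+W$ with the same $K$.

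\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\roman*)]
\item Assume~\eqref{K}. There are $c,C>0$ depending only on $d,K$ such that $1\leq\Lambda(H)\leq C$ and
\begin{equation}\label{main}
c\int_\Omega\Big(\mu-\frac{\Lambda(H)}{u}\Big)_+^{d/2}\leq\caN(\mu)\leq\frac{K\nu}{\nu-\mu}\,\mu^{d/2}\,\caV(\nu)
\end{equation}
for all $0<\mu<\nu$. In particular, there are $c_0,C_0>0$ depending only on $d,K$ such that
\begin{equation}\label{CLR}
(c_0\mu)^{d/2}\caV(c_0\mu)\leq\caN(\mu)\leq(C_0\mu)^{d/2}\caV(C_0\mu)\qquad\text{for all }\mu>0.
\end{equation}
\item Conversely, assume that~\eqref{CLR} holds for all the operators $H+W$, with constants $c_0,C_0>0$ independent of $W$. Then~\eqref{K} holds with $K$ depending only on $d,c_0,C_0$.
\end{enumerate}
\end{theorem}

The next proposition gives three classes to which the theorem applies. We denote by $\caK_d$ the Kato class, see~\cite[Section A.2]{Simon}.

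\begin{prop}\label{prop:classes}
\begin{enumerate}[label=(\roman*)]
\item If $V+M\geq0$, then~\eqref{K} holds with $K=1$.
\item Let $\Omega=\bbR^d$, $V_+\in L^1_{\mathrm{loc}}(\bbR^d)$ and $V_-\in\caK_d$. Then~\eqref{K} holds for every $M>-E_0$. There is $M_0$ depending only on $V_-$ such that $K=2^{1+d/2}$ is admissible for $M\geq M_0$.
\item Let $\Omega=\bbR^d$. Assume that $Hu=1$ has a positive weak solution $u\in H^1_{\mathrm{loc}}$ with $u,\frac1u\in L^\infty_{\mathrm{loc}}$ that satisfies~\eqref{HM}. Then $u=u_H$, and~\eqref{K} holds with $K$ depending only on $d,C_{HM}$.
\end{enumerate}
\end{prop}

\begin{rem}
\begin{enumerate}
\item By (iii), Theorem~\ref{thm:main} contains~\cite[Theorem 2.1]{BFS2}. By (i), the bound~\eqref{CLR} holds with dimensional constants for all nonnegative potentials, and for the Dirichlet Laplacian on any open set on which it is strictly positive. In (ii), the condition $V_+\in\caK_d$ used in~\cite{BFS2} to verify~\eqref{HM} is not needed.
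\item The factor $\Lambda(H)$ in~\eqref{main} is the smallest one that works for all the operators $H+W$, as one sees by taking $\mu<\lambda(H+W)$. Our multiplicative constants are not sharp, and we do not determine the exact value of $\Lambda_d$. The necessity in Theorem~\ref{thm:main}(ii) concerns the family $H+W$, and not a single operator.
\item Integrating~\eqref{CLR} against $\mu^{-s-1}$ shows that $\tr(H^{-s})$ is comparable to $\int_\Omega u^{s-d/2}$ for every $s>d/2$, with constants depending only on $d,K,s$.
\end{enumerate}
\end{rem}

We turn to Lieb-Thirring bounds. We call $\gamma$ \emph{admissible} if $\gamma\geq\frac12$ for $d=1$, $\gamma>0$ for $d=2$, and $\gamma\geq0$ for $d\geq3$. For $\gamma=0$, the trace $\tr((H-\mu)_-^\gamma)$ stands for $\caN(\mu)$. An upper bound with no loss in the energy holds under the assumption that
\begin{equation}\label{F}
\frh[f]\geq\varepsilon\int_\Omega\big(|\nabla f|^2+(V+M)_+|f|^2\big)\qquad\text{for all }f\in C_c^\infty(\Omega),\tag{F}
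\end{equation}
for some $\varepsilon>0$. This is true with $\varepsilon=1$ if $V+M\geq0$. It is true for every $M>-E_0$ as soon as $V_-$ is form bounded by $-\Delta+V_+$ with relative bound less than one. Indeed, \eqref{F} then holds up to a multiple of $\|f\|_2^2$, which is controlled by $\frh[f]$.

\begin{theorem}\label{thm:LT}
Assume~\eqref{F} and let $\gamma$ be admissible. There is $C$ depending only on $d,\gamma,\varepsilon$ such that for all $\mu>0$,
\begin{equation*}
\tr\big((H-\mu)_-^\gamma\big)\leq C\int_\Omega\Big(\mu-\frac1u\Big)_+^{\gamma+\frac d2}.
\end{equation*}
\end{theorem}

The two theorems combine into the following statement, whose case $\gamma=0$ is~\eqref{Weyl}.

\begin{cor}\label{cor:LT}
Let $V+M\geq0$ and let $\gamma$ be admissible. Then for all $\mu>0$,
\begin{equation*}
c_{\gamma,d}\int_\Omega\Big(\mu-\frac{\Lambda_d}{u}\Big)_+^{\gamma+\frac d2}\leq\tr\big((H-\mu)_-^\gamma\big)\leq C_{\gamma,d}\int_\Omega\Big(\mu-\frac1u\Big)_+^{\gamma+\frac d2},
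\end{equation*}
where the positive constants depend only on $\gamma,d$. Whatever these constants are, the numerator $\Lambda_d$ cannot be decreased and the numerator $1$ cannot be increased.
\end{cor}

\begin{cor}\label{cor:Kato}
Let $V$ be as in Proposition~\ref{prop:classes}(ii), let $M>-E_0$ and let $\gamma$ be admissible. There are $c,C>0$ such that
\begin{equation*}
c\int_{\bbR^d}\Big(\frac{\Lambda(H)}{u}-M\Big)_-^{\gamma+\frac d2}\leq\tr\big((-\Delta+V)_-^\gamma\big)\leq C\int_{\bbR^d}\Big(\frac1u-M\Big)_-^{\gamma+\frac d2}.
\end{equation*}
If $M$ exceeds a threshold depending only on $V_-$, then $c$, $C$ and an upper bound on $\Lambda(H)$ can be chosen to depend only on $\gamma,d$.
\end{cor}

The upper bound of~\cite[Corollary 2.6]{BFS2} requires $d\geq3$ and $V\in\caK_d$, and carries the factor $(\sup u/\inf u)^{2\gamma+d}$. The lower bound stated there has no factor $\Lambda(H)$ but assumes a further Harnack inequality for $\frac1u-M$; it is not a consequence of ours.

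\subsection{Applications \& Examples}

\subsubsection{Box counting}

Under~\eqref{F} alone, $u$ may be unbounded. A two-sided estimate survives if $u$ is averaged over boxes. Let $\caQ_\ell$ be the partition of $\bbR^d$ into cubes of sidelength $\ell$ with corners in $\ell\mathbb Z^d$, extend $u$ by zero, and let
\begin{equation*}
n(\nu)=\#\Big\{Q\in\caQ_{\nu^{-1/2}}:\frac1{|Q|}\int_Qu^2\geq\frac1{\nu^2}\Big\}.
\end{equation*}

\begin{prop}\label{prop:boxes}
Assume~\eqref{F}. There are $c,C>0$ depending only on $d,\varepsilon$ such that $n(c\mu)\leq\caN(\mu)\leq n(C\mu)$ for all $\mu>0$.
\end{prop}

In the setting of~\cite{DFM}, the same method gives the lower bound of the landscape law with neither a correction term nor a doubling condition. The matching upper bound is proved in~\cite{DFM}.

\begin{prop}\label{prop:torus}
Let $V\geq0$, $V\not\equiv0$, be bounded on the torus $\bbT=(\bbR/L\mathbb Z)^d$. Let $\caN_\bbT$ and $u_\bbT$ be the counting function and the landscape function of $-\Delta+V$ on $\bbT$. There is $c>0$ depending only on $d$ such that for every $\mu>0$ and every partition of $\bbT$ into cubes of sidelength at least $(c\mu)^{-1/2}$,
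\begin{equation*}
\#\Big\{Q:\inf_Q\frac1{u_\bbT}\leq c\mu\Big\}\leq\caN_\bbT(\mu).
\end{equation*}
\end{prop}

\subsubsection{Counterexamples}

Semi-boundedness alone implies neither half of~\eqref{CLR}, even if the constants may depend on the potential.

\begin{prop}\label{prop:examples}
Let $\Omega=\bbR^d$.
\begin{enumerate}[label=(\roman*)]
\item There is a smooth $V$ with $E_0>0$ such that, for $M=0$, $\caV(\nu)<\infty$ for all $\nu$ and $\caN(\mu)=\infty$ for some $\mu$.
\item There is a smooth $V$ with $E_0>0$ such that, for $M=0$, $\caV(\nu)>0$ for all $\nu>0$, although $\caN(\mu)=0$ for $\mu<E_0$.
\item If $d\leq2$, there is no $C$ such that $\caN(\mu)\leq C\mu^{d/2}\caV(\mu)$ for all $\mu>0$ and all $V+M\geq0$. Hence the restriction $\nu>\mu$ in~\eqref{main} is needed in low dimensions.
\end{enumerate}
\end{prop}

\section{Variational argument: Proof of Theorem~\ref{thm:main}(i)}\label{sect:CLR}

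Functions are real-valued and extended by zero outside $\Omega$, integrals involving $\frac1u$ are taken over $\Omega$, and $\|\cdot\|$ is the $L^2$ norm. The constants $c,C$ may change from line to line and depend only on the parameters named in the statement being proved. The dilation $x\mapsto\mu^{1/2}x$ maps $\mu^{-1}H$ to an operator of the same type, with the same $K$, $\varepsilon$ and $\Lambda(H)$, and with landscape function $\mu u(\mu^{-1/2}\cdot)$. We may therefore assume that $\mu=1$ whenever convenient.

Let $\caD$ be the form domain and let $\caD_0$ be the space of bounded $H^1$ functions with compact support in $\Omega$. Mollification shows that $\caD_0\subseteq\caD$ and that $\frh$ is given on $\caD_0$ by the usual integral. Since $\frh[|f|]=\frh[f]$ on this core, $e^{-tH}$ and $H^{-1}$ preserve positivity. We extend them to nonnegative measurable functions by monotone convergence. Trotter's formula gives $0\leq e^{-t(H+W)}f\leq e^{-tH}f$ for $f\geq0$, and the resolvent identity gives
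\begin{equation}\label{resolvent}
u_H=u_{H+W}+(H+W)^{-1}(Wu_H).
\end{equation}
For $f\in\caD_0$ and bounded Lipschitz functions $\chi,\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=a$ constant, the product rule yields the localization formulas
\begin{align}
\frh[\chi f]&=\frh(f,\chi^2f)+\int|\nabla\chi|^2f^2,\label{product}\\
\frh[\chi_1f]+\frh[\chi_2f]&=a\,\frh[f]+\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)f^2.\label{IMS}
\end{align}
As $\frh\geq0$, the second one with $\chi_1=\chi$ and $a>\|\chi\|_\infty^2$ shows that multiplication by $\chi$ is bounded on $\caD$. Both formulas therefore extend to $\caD$. By approximation, $\frh(\chi f,\varphi)=\frh(f,\varphi)$ if $f,\varphi\in\caD$ and $\chi=1$ near the compact support of $\varphi$.

The identities and inequalities of the first lemma are standard for regular potentials, see~\cite{ADFJM,BFS2}.

\begin{lemma}\label{lm:landscape}
\begin{enumerate}[label=(\roman*)]
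\item If $0<\lambda\leq\lambda(H)$ and $r\geq\lambda^{-1/2}$, then $\int_{B(x,r)}u^2\leq C_d\lambda^{-2}r^d$ for all $x\in\bbR^d$.
\item If $\chi$ is Lipschitz with compact support in $\bbR^d$, then $\chi u\in\caD$ and
\begin{equation}\label{Caccioppoli}
\frh[\chi u]=\int\big(\chi^2u+|\nabla\chi|^2u^2\big).
\end{equation}
Moreover, $\frh(\chi u,\varphi)=\int\varphi$ if $\varphi\in\caD$ and $\chi=1$ near the support of $\varphi$.
\item $\frh[f]\geq\int f^2/u$ for all $f\in\caD$. In particular, $u>0$ almost everywhere in $\Omega$.
\item If $\Omega=\bbR^d$, every polynomially bounded weak solution $\tilde u\in H^1_{\mathrm{loc}}$ of $H\tilde u=1$ equals $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_L=H^{-1}\ind_{\Omega\cap B(0,L)}$. By~\eqref{product},
\begin{equation*}
\frh[\chi u_L]=\int_{B(0,L)}\chi^2u_L+\int|\nabla\chi|^2u_L^2.
\end{equation*}
For $\chi(y)=e^{-\sqrt{\lambda/2}\,|y-x|}$, this gives $\|\chi u_L\|\leq2\lambda^{-1}\|\chi\|$. Hence (i) holds for $r=\lambda^{-1/2}$, and for larger $r$ by covering. If $\chi$ has compact support and $L,L'$ are large, then~\eqref{product} gives $\frh[\chi(u_L-u_{L'})]=\int|\nabla\chi|^2(u_L-u_{L'})^2$, which tends to zero. Thus $\chi u_L\to\chi u$ in $\caD$, and (ii) follows.

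Since $H^{-1}$ is symmetric and preserves positivity, $\langle g,H^{-1}g\rangle\leq\int g^2u$ for bounded $g$ with bounded support. For simple functions this follows from $2ab\leq a^2+b^2$, and in general by approximation. For $f\in\caD_0$ and $g=f/(u+\delta)$ we obtain
\begin{equation*}
\Big(\int\frac{f^2}{u+\delta}\Big)^2\leq\frh[f]\,\langle g,H^{-1}g\rangle\leq\frh[f]\int\frac{f^2}{u+\delta}.
\end{equation*}
Letting $\delta\to0$ and using Fatou's lemma yields (iii).

Finally, $k=\tilde u-u$ solves the homogeneous equation, so that $\frh[\chi k]=\int|\nabla\chi|^2k^2$ for compactly supported Lipschitz $\chi$ by~\eqref{product}. Take $\chi=(e^{-a|x|}-\delta)_+$ with $0<a^2<\lambda(H)$ and let $\delta\to0$. Then $\lambda(H)\|e^{-a|x|}k\|^2\leq a^2\|e^{-a|x|}k\|^2<\infty$, and so $k=0$.
\end{proof}

\begin{lemma}\label{lm:Gauss}
Assume~\eqref{K}. The kernel of $e^{-tH}$ satisfies
\begin{equation}\label{Gauss}
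0\leq p_t(x,y)\leq Ct^{-d/2}e^{-|x-y|^2/(5t)}.
\end{equation}
There is a function $\Gamma$ with $\|\Gamma\|_1\leq C$ and $\Gamma(z)\leq Ce^{-|z|/7}$ for $|z|\geq1$ such that the kernel of $(H+W)^{-1}$ is bounded by $\Gamma(x-y)$ whenever $\lambda(H+W)\geq1$. Moreover, $1\leq\Lambda(H)\leq C$. The constants depend only on $d,K$.
\end{lemma}

\begin{proof}
The bound~\eqref{Gauss} follows by the method of Coulhon and Sikora. We use~\cite[Proposition 2.3]{CS}: if $\Phi$ is analytic in $\{\mathrm{Re}\,z>0\}$, with $|\Phi(z)|\leq\min\{A,B(\mathrm{Re}\,z)^{-d/2}\}$ and $|\Phi(t)|\leq Ae^{-\beta/t}$ for $t>0$, then
\begin{equation*}
|\Phi(t)|\leq eBt^{-d/2}(\beta/t)^{d/2}e^{-\beta/t}\qquad(0<t\leq\beta).
\end{equation*}
Let $\Phi(z)=\langle f,e^{-zH}g\rangle$, where $f,g\in L^2$ are supported in balls at distance $r>0$. If $\psi$ is bounded and $|\nabla\psi|\leq a$, then~\eqref{product} gives $\frac{d}{dt}\|e^\psi e^{-tH}g\|^2\leq2a^2\|e^\psi e^{-tH}g\|^2$. The choice $a=r/(2t)$ yields $|\Phi(t)|\leq e^{-r^2/(4t)}\|f\|\|g\|$. The proposition thus applies with $\beta=r^2/4$, $A=\|f\|\|g\|$ and $B=K(4\pi)^{-d/2}\|f\|_1\|g\|_1$. Together with~\eqref{K}, this proves~\eqref{Gauss}.

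If $\lambda(H+W)\geq1$, the kernel of $e^{-t(H+W)}$ is bounded both by $p_t$ and by $K(2\pi t)^{-d/2}e^{-t/2}$. Taking the geometric mean, we can choose
\begin{equation*}
\Gamma(z)=C\int_0^\infty t^{-d/2}e^{-t/4-|z|^2/(10t)}dt.
\end{equation*}
This is integrable, and its decay follows from $\frac t8+\frac{|z|^2}{20t}\geq\frac{|z|}7$. Scaling to $\lambda(H+W)=1$ gives $\Lambda(H)\leq\|\Gamma\|_1$, while $\Lambda(H)\geq1$ by Lemma~\ref{lm:landscape}(iii).
\end{proof}

\begin{lemma}\label{lm:upper}
Assume~\eqref{K}, let $P_\mu=\ind_{(-\infty,\mu]}(H)$ and let $E\subseteq\Omega$ be measurable. Then
\begin{equation}\label{trace}
\tr(\ind_EP_\mu\ind_E)\leq K\mu^{d/2}|E|,
\end{equation}
and the upper bound in~\eqref{main} holds.
\end{lemma}

\begin{proof}
With $t=1/\mu$ we have $P_\mu\leq e\cdot e^{-tH}$ and $\tr(\ind_Ee^{-tH}\ind_E)\leq|E|\,\|e^{-tH/2}\|_{L^2\to L^\infty}^2\leq K(4\pi t)^{-d/2}|E|$. This gives~\eqref{trace} since $e<\sqrt{4\pi}$. Now let $E=\{\frac1u\leq\nu\}$. If $f\in\mathrm{Ran}\,P_\mu$ is normalized, then $\nu\int_{\Omega\setminus E}f^2\leq\frh[f]\leq\mu$ by Lemma~\ref{lm:landscape}(iii), namely $\int_Ef^2\geq1-\mu/\nu$. Summing over an orthonormal basis of $\mathrm{Ran}\,P_\mu$ yields $(1-\mu/\nu)\caN(\mu)\leq K\mu^{d/2}\caV(\nu)$.
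\end{proof}

We now prepare the lower bound, with $\mu=1$. For $R>0$, consider the open set
\begin{equation*}
A_R=\big\{x\in\bbR^d:\ \frh[f]<\|f\|^2\text{ for some }f\in\caD_0\text{ supported in }B(x,R)\big\}.
\end{equation*}
Fix $R_0$, depending only on $d$, so large that there is $\chi\in C_c^\infty(B(0,R_0))$ with $\|\chi\|=1$ and $\|\nabla\chi\|^2\leq\frac12$. Let $A=A_{2R_0}$.

\begin{lemma}\label{lm:packing}
We have $|A_R|\leq|B(0,2R)|\,\caN(1)$ for all $R>0$, and
\begin{equation}\label{offA}
\frac12\|f\|^2\leq\frh[f]+\int_Af^2\qquad(f\in\caD).
\end{equation}
\end{lemma}

\begin{proof}
Points of $A_R$ at mutual distances at least $2R$ provide trial functions with disjoint supports. By the min-max principle, there are at most $\caN(1)$ such points. If $\caN(1)<\infty$, the balls of radius $2R$ around a maximal family cover $A_R$.

For~\eqref{offA}, let $f\in\caD_0$ and $\chi_z=\chi(\cdot-z)$. Integrating~\eqref{product} over $z$ gives
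\begin{equation*}
\frh[f]+\frac12\|f\|^2\geq\int_{\bbR^d}\frh[\chi_zf]\,dz\geq\int_{\bbR^d\setminus A_{R_0}}\|\chi_zf\|^2dz\geq\int_{\bbR^d\setminus A}f^2,
\end{equation*}
since $B(z,R_0)\subseteq A$ for every $z\in A_{R_0}$. The inequality extends to $\caD$ by density.
\end{proof}

The set of points at which $A$ is not sparse at all scales is
\begin{equation*}
S_\theta=\big\{x\in\bbR^d:\ |A\cap B(x,r)|>\theta r^d\text{ for some }r>0\big\}.
\end{equation*}
By the Hardy-Littlewood maximal inequality and Lemma~\ref{lm:packing},
\begin{equation}\label{maximal}
|S_\theta|\leq C_d\,\theta^{-1}\caN(1).
\end{equation}
The next lemma is the key step. Its iteration is in the spirit of the growth lemmas of Landis~\cite{Landis}.

\begin{lemma}\label{lm:growth}
Assume~\eqref{K} or~\eqref{F}, and let $\eta>0$. There are $\theta,r_0>0$, depending only on $d,\eta$ and on $K$, respectively $\varepsilon$, such that for all $x\notin S_\theta$,
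\begin{equation}\label{L2growth}
\int_{B(x,r)}u^2\leq\eta\,r^{d+4}\qquad(r\geq r_0).
\end{equation}
If~\eqref{K} holds and $\eta=1$, then moreover
\begin{equation}\label{growth}
u(y)\leq C(1+|x-y|)^2\qquad\text{for almost every }y,
\end{equation}
with $C$ depending only on $d,K$.
\end{lemma}

\begin{proof}
We first note that for all $f\in\caD$, $\nu>0$ and $E$ of finite measure,
\begin{equation}\label{uncertainty}
\int_Ef^2\leq2K_1\nu^{d/2}|E|\,\|f\|^2+\frac2\nu\,\frh[f].
\end{equation}
Under~\eqref{K}, this follows with $K_1=K$ from $f=P_\nu f+(1-P_\nu)f$ and~\eqref{trace}. Under~\eqref{F}, it follows with $K_1=\varepsilon^{-d/2}$ if $P_\nu$ is replaced by the Fourier projection onto $\{\varepsilon|\xi|^2\leq\nu\}$.

Let $x\notin S_\theta$ and let $f\in\caD$ be supported in $B(x,r)$. We use~\eqref{uncertainty} with $E=A\cap B(x,r)$ and $\nu^{-1}=(8K_1\theta)^{2/d}r^2$, so that $2K_1\nu^{d/2}|E|\leq\frac14$. With~\eqref{offA}, this gives
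\begin{equation*}
\|f\|^2\leq\big(4+8(8K_1\theta)^{2/d}r^2\big)\frh[f].
\end{equation*}
Given $\sigma>0$, we choose $\theta$ and $r_0$ by $16(8K_1\theta)^{2/d}=\sigma$ and $r_0^2=8/\sigma$. Then $\|f\|^2\leq\sigma r^2\frh[f]$ whenever $r\geq r_0$.

Let $m(r)=\int_{B(x,r)}u^2$. Pick $0\leq\chi\leq1$ supported in $B(x,2r)$, equal to one on $B(x,r)$, with $|\nabla\chi|\leq2/r$. By the above and~\eqref{Caccioppoli},
\begin{equation*}
\|\chi u\|^2\leq4\sigma r^2\|\chi\|\,\|\chi u\|+16\sigma\,m(2r),
\end{equation*}
and hence $m(r)\leq C_d\sigma^2r^{d+4}+32\sigma\,m(2r)$ for $r\geq r_0$. The quantity $\Theta=\sup_{r\geq r_0}r^{-d-4}m(r)$ is finite by Lemma~\ref{lm:landscape}(i), and it satisfies $\Theta\leq C_d\sigma^2+2^{d+9}\sigma\Theta$. For $\sigma$ small, we conclude that $\Theta\leq2C_d\sigma^2\leq\eta$.

For~\eqref{growth}, we write $u=\int_0^te^{-sH}1\,ds+e^{-tH}u$ with $t=r^2\geq r_0^2$. By~\eqref{L2growth}, $\int_{B(x,2^jr)}u\leq C(2^jr)^{d+2}$ for all $j\geq0$. Hence~\eqref{Gauss} yields
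\begin{equation*}
u(y)\leq Cr^2+Cr^{-d}\int e^{-|y-z|^2/(5r^2)}u(z)\,dz\leq Cr^2
\end{equation*}
for almost every $y\in B(x,r)$. It remains to take $r=2^jr_0$, $j\geq0$.
\end{proof}

\begin{lemma}\label{lm:lower}
Assume~\eqref{K} and let $\Lambda=\Lambda(H)$. There is $C$ depending only on $d,K$ such that
\begin{equation*}
\big|\{u>\Lambda+s\}\big|\leq C\Big(1+\log\frac1s\Big)^d\caN(1)\qquad(0<s<1).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\theta$ be given by Lemma~\ref{lm:growth} for $\eta=1$. Let $R\geq8$ and $x\notin S_\theta\cup A_R$. We compare $H$ with $H+W$, where $W=2$ outside $B(x,R/2)$ and $W=0$ inside.

Let $\vartheta$ vanish on $B(x,R/2)$ and equal $\frac\pi2$ outside $B(x,3R/4)$, with $|\nabla\vartheta|\leq2\pi/R\leq1$. For $f\in\caD_0$ we have $\frh[f\cos\vartheta]\geq\|f\cos\vartheta\|^2$ because $x\notin A_R$. Thus, by~\eqref{IMS},
\begin{equation*}
\frh[f]\geq\|f\cos\vartheta\|^2-\int|\nabla\vartheta|^2f^2\geq\|f\|^2-\int Wf^2.
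\end{equation*}
Therefore $\lambda(H+W)\geq1$, and $u_{H+W}\leq\Lambda$ by the definition of $\Lambda$.

If $y\in B(x,R/4)$ and $z\notin B(x,R/2)$, then $|y-z|\geq\frac12|x-z|\geq1$. By~\eqref{resolvent}, Lemma~\ref{lm:Gauss} and~\eqref{growth}, we get
\begin{equation*}
u(y)\leq\Lambda+C\int_{|z-x|\geq R/2}e^{-|z-x|/14}(1+|z-x|)^2dz\leq\Lambda+C_1e^{-R/30}
\end{equation*}
for almost every $y\in B(x,R/4)$. Countably many such balls cover the complement of $S_\theta\cup A_R$. It follows from~\eqref{maximal} and Lemma~\ref{lm:packing} that
\begin{equation*}
\big|\{u>\Lambda+C_1e^{-R/30}\}\big|\leq|S_\theta|+|A_R|\leq CR^d\caN(1).
\end{equation*}
We conclude by choosing $R=\max\{8,30\log(C_1/s)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The bounds on $\Lambda=\Lambda(H)$ and the upper bound in~\eqref{main} are in Lemmas~\ref{lm:Gauss} and~\ref{lm:upper}. Since $\Lambda\geq1$, the inequality $1-\Lambda/u>s$ implies $u>\Lambda+s$. By the layer cake formula and Lemma~\ref{lm:lower},
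\begin{equation*}
\int_\Omega\Big(1-\frac\Lambda u\Big)_+^{d/2}\leq C\caN(1)\int_0^1s^{\frac d2-1}\Big(1+\log\frac1s\Big)^dds\leq C\caN(1).
\end{equation*}
This is the lower bound for $\mu=1$, and scaling gives the general case. Finally, \eqref{CLR} follows by taking $\nu=2\mu$ and noting that $\int_\Omega(\mu-\Lambda/u)_+^{d/2}\geq(\mu/2)^{d/2}\caV(\mu/(2\Lambda))$.
\end{proof}

\section{The heat kernel condition}\label{sect:heat}

It is classical that a Nash inequality implies~\eqref{K} for semigroups that are uniformly bounded on $L^1$~\cite{Nash,Coulhon}. We need a variant in which only the resolvent is controlled.

\begin{lemma}\label{lm:Nash}
Assume that for all $s,t>0$ and $f\in\caD\cap L^1$,
\begin{align}
\|u_{H+s}\|_\infty&\leq B/s,\label{R}\\
\|f\|^2&\leq t\,\frh[f]+Bt^{-d/2}\|f\|_1^2.\label{N}
\end{align}
Then~\eqref{K} holds with $K$ depending only on $d,B$.
\end{lemma}

\begin{proof}
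By~\eqref{R}, positivity and duality, $(1+H/s)^{-1}$ has norm at most $B$ on $L^1$. Let $f\in L^1\cap L^2$ with $\|f\|_1=1$, and let $m(\lambda)=\|P_\lambda f\|^2$. Since $m$ is bounded and vanishes near zero, $\Theta=\sup_{\lambda>0}\lambda^{-d/2}m(\lambda)$ is finite. The function $g=(1+H/s)^{-d}f$ satisfies $\|g\|_1\leq B^d$, $\|g\|^2\geq4^{-d}m(s)$ and
\begin{equation*}
\frh[g]\leq s\int(1+\lambda/s)^{1-2d}dm(\lambda)\leq C_d\,\Theta\,s^{1+d/2},
\end{equation*}
where we integrated by parts and used $2d-1>\frac d2$. Now~\eqref{N} for $g$ with $t=\sigma/s$ yields
\begin{equation*}
4^{-d}\Theta\leq C_d\,\sigma\Theta+B^{2d+1}\sigma^{-d/2}.
\end{equation*}
A small $\sigma$ gives $\Theta\leq C$. Hence $\|e^{-tH/2}f\|^2=\int e^{-t\lambda}dm(\lambda)\leq Ct^{-d/2}$, which is equivalent to~\eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $\mu<\lambda(H+W)$, the lower bound in~\eqref{CLR} forces $\caV_{H+W}(c_0\mu)=0$. Therefore
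\begin{equation}\label{supbound}
\|u_{H+W}\|_\infty\leq\frac1{c_0\lambda(H+W)},
\end{equation}
and the choice $W=s$ gives~\eqref{R} with $B=1/c_0$.

Next, let $s>0$ and $E\subseteq\Omega$ with $|E|\leq s^{-d/2}$. Let $W=s\ind_{\Omega\setminus E}$, $w=u_{H+W}$ and $\lambda=\lambda(H+W)$. We claim that $\lambda\geq c_1s$, where $c_1>0$ depends only on $d,c_0,C_0$. By~\eqref{resolvent},
\begin{equation*}
w=u_{H+s}+k,\qquad k=(H+s)^{-1}(s\ind_Ew),\qquad\|k\|_1\leq\frac{|E|}{c_0^2\lambda},
\end{equation*}
where the estimate follows from~\eqref{R} and~\eqref{supbound}. We may assume that $\lambda\leq c_0s/(4C_0)$, so that $u_{H+s}\leq1/(4C_0\lambda)$. The upper bound in~\eqref{CLR} at $\mu=2\lambda$ and Chebyshev's inequality then give
\begin{equation*}
1\leq(2C_0\lambda)^{d/2}\Big|\Big\{k\geq\frac1{4C_0\lambda}\Big\}\Big|\leq(2C_0\lambda)^{d/2}\,\frac{4C_0}{c_0^2}\,s^{-d/2},
\end{equation*}
which proves the claim.

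For $0\neq f\in\caD\cap L^1$, we apply the claim to $E=\{|f|>s^{d/2}\|f\|_1\}$ and find
\begin{equation*}
c_1s\|f\|^2\leq\frh[f]+s\int_{\Omega\setminus E}f^2\leq\frh[f]+s^{1+d/2}\|f\|_1^2.
\end{equation*}
This is~\eqref{N} with $t=1/(c_1s)$, and Lemma~\ref{lm:Nash} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
(i) In this case $e^{-tH}$ is dominated by the free heat semigroup on $\bbR^d$.

(ii) Since $2V_-\in\caK_d$, Khas'minskii's lemma gives $M_0$ such that $e^{t(\Delta+2V_-)}1\leq2e^{2M_0t}$ for all $t>0$, see~\cite[Section B.1]{Simon}. By the Feynman-Kac formula and the Cauchy-Schwarz inequality,
\begin{equation*}
|e^{-t(-\Delta+V)}f|^2\leq\big(e^{t(\Delta+2V_-)}1\big)\big(e^{t\Delta}f^2\big)\leq2e^{2M_0t}(4\pi t)^{-d/2}\|f\|^2.
\end{equation*}
Hence $\|e^{-tH}\|_{L^1\to L^\infty}\leq2e^{(M_0-M)t}(2\pi t)^{-d/2}$, which is the claim for $M\geq M_0$. For general $M>-E_0$, we use this for $t\leq1$, and $\|e^{-tH}\|_{L^1\to L^\infty}\leq e^{-(t-1)\lambda(H)}\|e^{-H}\|_{L^1\to L^\infty}$ for $t\geq1$.

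(iii) By~\eqref{HM}, $u$ grows at most quadratically, so $u=u_H$ by Lemma~\ref{lm:landscape}(iv). Testing the equation with $f^2/u$ gives the representation of~\cite{ADFJM,BFS2},
\begin{equation}\label{conjugation}
\frh[f]=\int\Big(u^2\Big|\nabla\frac fu\Big|^2+\frac{f^2}u\Big),
\end{equation}
for $f\in\caD_0$. By closure, $f/u\in H^1_{\mathrm{loc}}$ and~\eqref{conjugation} holds for all $f\in\caD$. With $\kappa=2C_{HM}$, the inequality~\eqref{HM} implies that every cube $Q$ of sidelength $\ell$ satisfies
\begin{equation*}
\text{(a)}\quad\sup_Qu\leq\kappa\ell^2\qquad\text{or}\qquad\text{(b)}\quad\sup_Qu\leq\kappa\inf_Qu.
\end{equation*}
In case (a), $\int_Qf^2\leq\kappa\ell^2\int_Qf^2/u$. In case (b), the Poincar\'e inequality for $f/u$ gives
\begin{equation*}
\int_Qf^2\leq\kappa^2\ell^2\int_Qu^2\Big|\nabla\frac fu\Big|^2+\kappa^2\ell^{-d}\Big(\int_Q|f|\Big)^2.
\end{equation*}
Summing over $Q\in\caQ_\ell$ proves~\eqref{N}.

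For~\eqref{R}, let $v=u_{H+s}$ and let $Q$ be any cube of sidelength $\ell=s^{-1/2}$. In case (a), $v\leq u\leq\kappa/s$ on $Q$. In case (b), let $a=\inf_Qu$. By~\eqref{conjugation} and Lemma~\ref{lm:landscape}(ii), the function $g=v/u\geq0$ is a weak solution of $-\nabla\cdot(u^2\nabla g)+(u+su^2)g=u$. Hence $-\nabla\cdot((u/a)^2\nabla g)\leq\kappa/a$ in $Q$, with $1\leq u/a\leq\kappa$. Let $B'$ be the concentric ball of radius $\ell/4$. The local boundedness of subsolutions~\cite[Theorem 8.17]{GT}, with a dummy variable if $d=1$, gives
\begin{equation*}
\sup_{B'}g\leq C\Big(\ell^{-d}\int_Qg^2\Big)^{1/2}+\frac{C\ell^2}{a}.
\end{equation*}
Multiplying by $\kappa a$ and applying Lemma~\ref{lm:landscape}(i) to $H+s$, we get $\sup_{B'}v\leq C/s$. Since $Q$ is arbitrary, \eqref{R} holds, and Lemma~\ref{lm:Nash} applies.
\end{proof}

\section{Coarse-grained volumes}\label{sect:boxes}

\begin{proof}[Proof of Proposition~\ref{prop:boxes}]
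Let $\mu=1$. For the lower bound, we apply Lemma~\ref{lm:growth} with $\eta=\frac12(2\sqrt d)^{-d-4}$ and let $\ell=\nu^{-1/2}\geq r_0$. If $Q\in\caQ_\ell$ contains a point $x\notin S_\theta$, then $Q\subseteq B(x,2\sqrt d\,\ell)$ and so $\int_Qu^2<\ell^{d+4}$. All cubes counted by $n(\nu)$ therefore lie in $S_\theta$, and $n(\nu)\ell^d\leq C\caN(1)$ by~\eqref{maximal}. It suffices to choose $\ell$ with $\ell^d\geq C$.

The upper bound is a variant of the argument in~\cite{DFM}. Let $\ell=\nu^{-1/2}$, and let $f\in\caD\subseteq H_0^1(\Omega)$ have mean zero on each cube counted by $n(\nu)$. On these cubes, $\int_Qf^2\leq C\ell^2\int_Q|\nabla f|^2$. On any other cube, the set $G=\{x\in Q:u(x)\leq2\ell^2\}$ has measure at least $\frac34|Q|$, and the Poincar\'e inequality gives
\begin{equation*}
\int_Qf^2\leq C\ell^2\int_Q|\nabla f|^2+C\int_Gf^2\leq C\ell^2\int_Q\Big(|\nabla f|^2+\frac{f^2}u\Big).
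\end{equation*}
By~\eqref{F} and Lemma~\ref{lm:landscape}(iii), $\|f\|^2\leq C\ell^2\frh[f]$. For $\nu>C$, the min-max principle yields $\caN(1)\leq n(\nu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
Let $\mu=1$, and let $H=-\Delta+V$ on $\bbR^d$, with $V$ extended periodically. The ground state on $\bbT$ extends to a positive solution on $\bbR^d$, so $\lambda(H)$ is at least the lowest eigenvalue on $\bbT$, which is positive. Moreover, \eqref{K} holds with $K=1$, and $u_H$ is the periodic extension of the continuous function $u_\bbT$ by Lemma~\ref{lm:landscape}(iv).

The sets $A$ and $S_\theta$ are periodic, and we view them as subsets of $\bbT$. We claim that $|A|\leq C\caN_\bbT(1)$. If $\caN_\bbT(1)=0$, then $\lambda(H)>1$ and $A$ is empty. If $\caN_\bbT(1)\geq1$ and $L\leq4R_0$, the claim is trivial. If $L>4R_0$, balls of radius $2R_0$ embed in $\bbT$, and the packing argument of Lemma~\ref{lm:packing} applies on $\bbT$. With $\theta$ as in Lemma~\ref{lm:growth} for $\eta=1$, the maximal inequality for periodic functions now gives $|S_\theta|\leq C\caN_\bbT(1)$.

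Let $C_1\geq1$ be the constant in~\eqref{growth}, and let $\nu\leq1/(4C_1)$. Let $Q$ be a cube of sidelength at least $\nu^{-1/2}$ with $u(y)\geq1/\nu$ for some $y\in\overline Q$. By~\eqref{growth}, every $x\notin S_\theta$ satisfies $|x-y|\geq(4C_1\nu)^{-1/2}$. Hence $|Q\cap S_\theta|\geq c\nu^{-d/2}$. A partition of $\bbT$ thus contains at most $C\nu^{d/2}\caN_\bbT(1)$ such cubes, and it remains to choose $\nu$ with $C\nu^{d/2}\leq1$.
\end{proof}

\section{Examples}\label{sect:examples}

The examples are obtained by prescribing the landscape function. Given a smooth, positive and polynomially bounded $u$ on $\bbR^d$, let $V=(1+\Delta u)/u$ and $M=0$. Then
\begin{equation}\label{prescribed}
\frh[ug]=\int\big(u^2|\nabla g|^2+ug^2\big)\qquad(g\in C_c^\infty(\bbR^d)).
\end{equation}
If $E_0>0$, then $u=u_H$ by Lemma~\ref{lm:landscape}(iv). We fix a nonzero $b\in C_c^\infty(B(0,1))$ with $0\leq b\leq1$.

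\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(i) Let $x_j=(j,0,\dots,0)$, $r_j=2^{-j-2}$ and
\begin{equation*}
u(x)=e^{-|x|^2}+\sum_{j\geq1}b\Big(\frac{x-x_j}{r_j}\Big).
\end{equation*}
Since $u\leq2$, we have $E_0\geq\frac12$, and $\caV(\nu)<\infty$ for all $\nu$ because $\sum_jr_j^d<\infty$. Let $0\leq g_j\leq1$ be smooth, supported in $B(x_j,2r_j)$ and equal to one on $B(x_j,r_j)$, with $|\nabla g_j|\leq2/r_j$. Then $\|ug_j\|^2\geq cr_j^d$, while~\eqref{prescribed} gives
\begin{equation*}
\frh[ug_j]\leq Cr_j^{d-2}e^{-2(j-1)^2}+Cr_j^d\leq Cr_j^d.
\end{equation*}
The supports are disjoint, so $\caN(\mu)=\infty$ for some $\mu$.

(ii) Let $u(x)=1+\sum_{j\geq1}j\,b((x-x_j)/r_j)$. This function is unbounded, so $\caV(\nu)>0$ for all $\nu>0$. Since $u-1\in L^{d+2}(\bbR^d)$, the H\"older and Sobolev inequalities give $\|ug\|^2\leq C\|g\|_{H^1}^2\leq C\frh[ug]$. Hence $E_0>0$.

(iii) Let $u(x)=1+\delta^3b(x/\delta)$. For small $\delta$ we have $V\geq0$ and $E_0\geq\frac12$. By~\eqref{prescribed},
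\begin{equation*}
\frh[ug]-\|ug\|^2=\int u^2|\nabla g|^2-\int(u^2-u)g^2.
\end{equation*}
If $d\leq2$, there are test functions $g$ equal to one on $B(0,\delta)$ with arbitrarily small $\|\nabla g\|$. Thus $\caN(\mu)\geq1$ for some $\mu<1$, whereas $\mu^{d/2}\caV(\mu)\leq|B(0,\delta)|$. We conclude by letting $\delta\to0$.
\end{proof}

\section{Upper and lower Lieb-Thirring bounds}\label{sect:LT}

We assume~\eqref{F} and take $\mu=1$. Then $\caD\subseteq H_0^1(\Omega)$ and $\int|V+M|f^2\leq C\frh[f]$. In particular, $u\in H^1_{\mathrm{loc}}(\bbR^d)$, and the equation for $u$ can be tested with functions in $\caD_0$. Let $q=(1-\frac1u)_+$ on $\Omega$ and $q=0$ elsewhere, so that $0\leq q\leq1$. We define
\begin{equation}\label{t}
\frt[f]=\frh[f]+\int(2q-1)f^2=\Big(\frh[f]-\int\frac{f^2}u\Big)+\int\Big|1-\frac1u\Big|f^2.
\end{equation}
Both terms on the right are nonnegative, and $\frh[f]-\|f\|^2=\frt[f]-2\int qf^2$. The first lemma shows that $\frt$ controls the free kinetic energy at low momenta.

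\begin{lemma}\label{lm:low}
Let $0\leq\phi\in C_c^\infty(B(0,1))$ with $\int\phi=1$. There is $C$ depending only on $d,\varepsilon,\phi$ such that $\|\nabla(\phi*f)\|^2\leq C\frt[f]$ for all $f\in\caD$.
\end{lemma}

\begin{proof}
By density, we may assume that $f\in\caD_0$. For $\delta>0$, let $g_\delta=f/(u+\delta)$ and $D_\delta=(u+\delta)\nabla g_\delta$. Testing $Hu=1$ with $f^2/(u+\delta)\in\caD_0$ gives
\begin{equation*}
\|D_\delta\|^2=\frh[f]-\int\frac{f^2}{u+\delta}-\int(V+M)\frac{\delta}{u+\delta}f^2\ \longrightarrow\ \frh[f]-\int\frac{f^2}u\qquad(\delta\to0).
\end{equation*}
By Fatou's lemma, $D=\nabla f-f\nabla u/u$ satisfies $\|D\|^2\leq\frt[f]$.

We split $u=w+k$, where $w=u_{H+q}$ and $0\leq w,k\leq u$ by~\eqref{resolvent}. Since $\frac1u+q\geq1$, Lemma~\ref{lm:landscape}(iii) gives $\lambda(H+q)\geq1$. Parts (i) and (ii) of that lemma for $H+q$, together with~\eqref{F}, yield
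\begin{equation}\label{gradw}
\sup_{z\in\bbR^d}\int_{B(z,1)}|\nabla w|^2\leq C.
\end{equation}
The other part solves $Hk=qw$. As $k\leq u$, the functions $kg_\delta$ and $kg_\delta^2$ belong to $\caD_0$. Testing with the latter gives
\begin{equation*}
\varepsilon\|\nabla(kg_\delta)\|^2\leq\frh[kg_\delta]=\int k^2|\nabla g_\delta|^2+\int qwkg_\delta^2\leq\|D_\delta\|^2+\int qf^2.
\end{equation*}
Since $\|g_\delta\nabla k\|\leq\|\nabla(kg_\delta)\|+\|D_\delta\|$, we obtain in the limit $\delta\to0$ that
\begin{equation}\label{gradk}
\int\frac{f^2}{u^2}|\nabla k|^2\leq C\frt[f].
\end{equation}

Now let $F=\beta(u)f$, where $\beta(s)=\min\{4s,1/s\}$ is Lipschitz and bounded by $2$, and let $G=\{x\in\Omega:u(x)<\frac12\}$. Then $\nabla F=\beta(u)D+8\,\ind_Gf\nabla u$. We have $(1-\beta(u))^2\leq|1-\frac1u|$ and $\ind_G\leq|1-\frac1u|$ on $\Omega$, so that
\begin{equation*}
\|f-F\|^2\leq\frt[f],\qquad\|\ind_Gf\|^2\leq\frt[f].
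\end{equation*}
In the decomposition
\begin{equation*}
\nabla(\phi*f)=(\nabla\phi)*(f-F)+\phi*(\beta(u)D)+8\,\phi*(\ind_Gf\nabla k)+8\,\phi*(\ind_Gf\nabla w),
\end{equation*}
the first three terms have norm at most $C\frt[f]^{1/2}$, by Young's inequality and~\eqref{gradk}. For the last one, the Cauchy-Schwarz inequality and~\eqref{gradw} give the pointwise bound
\begin{equation*}
|\phi*(\ind_Gf\nabla w)|^2\leq\big(\phi*|\nabla w|^2\big)\big(\phi*(\ind_Gf^2)\big)\leq C\,\phi*(\ind_Gf^2),
\end{equation*}
whose integral is at most $C\frt[f]$.
\end{proof}

Next we show that the negative part only involves low momenta. Let $p=\gamma+\frac d2$, which is at least $1$ for admissible $\gamma$, and let
\begin{equation*}
\bar q=(\omega*q^p)^{1/p},
\end{equation*}
where $\omega$ is the multiple of $e^{-|x|}$ with integral one. Then $0\leq\bar q\leq1$, $|\nabla\bar q|\leq\bar q$ and $\int\bar q^{\,p}=\int q^p$.

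\begin{lemma}\label{lm:high}
There are a function $\phi$ as in Lemma~\ref{lm:low} and a constant $C$, both depending only on $d,\gamma,\varepsilon$, such that for all $f\in\caD$,
\begin{equation*}
2\int qf^2\leq\frac12\frt[f]+C\int\bar q\,(\phi*f)^2.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $q\not\equiv0$, so that $\bar q>0$. For $0<\eta\leq1$, let $Z=\min\{\bar q,\eta\}$, $\chi_1=Z^{1/2}$ and $\chi_2=(2\eta-Z)^{1/2}$. Then $|\nabla\chi_i|^2\leq Z/4$. The formula~\eqref{IMS} also holds for the nonnegative form $\frt$, and it gives $\frt[\chi_1f]\leq2\eta\,\frt[f]+\frac12\int Zf^2$. Since $\varepsilon\|\nabla(\chi_1f)\|^2\leq\frt[\chi_1f]+\|\chi_1f\|^2$, we conclude that
\begin{equation}\label{weighted}
\int Z|\nabla f|^2\leq C\eta\,\frt[f]+CJ,\qquad J=\int\bar qf^2,
\end{equation}
with $C$ independent of $\eta$.

On a unit cube $Q$ we have $\|q\|_{L^p(Q)}\leq C\inf_Q\bar q$. Moreover, $H^1(Q)$ embeds in $L^{2p/(p-1)}(Q)$ because $\gamma$ is admissible. If $\inf_Q\bar q\leq\eta$, H\"older's inequality therefore yields $\int_Qqf^2\leq C\int_QZ(|\nabla f|^2+f^2)$. Otherwise, $q\leq1\leq\bar q/\eta$ on $Q$. Summing over $Q\in\caQ_1$ and using~\eqref{weighted}, we get $2\int qf^2\leq C\eta\,\frt[f]+C\eta^{-1}J$. We fix $\eta$ so that
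\begin{equation}\label{step}
2\int qf^2\leq\frac14\frt[f]+C_2J.
\end{equation}

Now let $\phi$ be supported in $B(0,\rho)$ with $\rho\leq1$. Since $\bar q$ varies by at most a factor $e$ over unit distances,
\begin{equation*}
\int\bar q\,(f-\phi*f)^2\leq\int\phi(y)|y|^2\int_0^1\!\!\int\bar q(x)|\nabla f(x-sy)|^2dx\,ds\,dy\leq e\rho^2\int\bar q\,|\nabla f|^2.
\end{equation*}
By~\eqref{weighted} with $\eta=1$, it follows that $J\leq2\int\bar q(\phi*f)^2+C\rho^2(\frt[f]+J)$. For $\rho$ small enough, this gives $J\leq4\int\bar q(\phi*f)^2+\frt[f]/(4C_2)$. Inserting this in~\eqref{step} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LT}]
We may assume that $\int q^p<\infty$. By Lemmas~\ref{lm:low} and~\ref{lm:high}, there are $c_3,C_3>0$ such that
\begin{equation*}
\frh[f]-\|f\|^2\geq c_3\Big(\|\nabla\psi\|^2-C_3\int\bar q\,\psi^2\Big),\qquad\psi=\phi*f\in H^1(\bbR^d),
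\end{equation*}
for all $f\in\caD$. The map $f\mapsto\psi$ is a contraction on $L^2$. It is injective because $\widehat\phi$ is analytic and nonzero.

Let $\tau\geq0$ and $0\neq f\in\mathrm{Ran}\,P_{1-\tau}$. Then $\|\nabla\psi\|^2-C_3\int\bar q\psi^2\leq-(\tau/c_3)\|\psi\|^2$. In particular $\int\bar q\psi^2>0$, so the inequality becomes strict if $C_3$ is replaced by $2C_3$. By the min-max principle, $\caN(1-\tau)$ is at most the number of eigenvalues of $-\Delta-2C_3\bar q$ on $\bbR^d$ that are strictly below $-\tau/c_3$. For $\gamma>0$ we have
\begin{equation}\label{Riesz}
\tr\big((H-\mu)_-^\gamma\big)=\gamma\int_0^\infty\tau^{\gamma-1}\caN(\mu-\tau)\,d\tau,
\end{equation}
while for $\gamma=0$ we take $\tau=0$. In both cases, $\tr((H-1)_-^\gamma)$ is at most $c_3^\gamma$ times the sum of $|E_j|^\gamma$ over the negative eigenvalues $E_j$ of $-\Delta-2C_3\bar q$. For admissible $\gamma$, the Lieb-Thirring and Cwikel-Lieb-Rozenblum inequalities, see~\cite{FLW}, bound this sum by $L_{\gamma,d}\int(2C_3\bar q)^p$. Since $\int\bar q^{\,p}=\int q^p$, this is the claim for $\mu=1$. The general case follows by scaling.
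\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:LT} and~\ref{cor:Kato}]
Under~\eqref{K}, we insert the lower bound of~\eqref{main} in~\eqref{Riesz} and integrate over $\tau$. This gives
\begin{equation*}
\tr\big((H-\mu)_-^\gamma\big)\geq c\int_\Omega\Big(\mu-\frac{\Lambda(H)}u\Big)_+^{\gamma+\frac d2}
\end{equation*}
for every $\gamma\geq0$, with $c$ depending only on $d,\gamma,K$. The upper bounds follow from Theorem~\ref{thm:LT}.

If $V+M\geq0$, then $K=\varepsilon=1$ and $\Lambda(H)\leq\Lambda_d$, which proves the bounds of Corollary~\ref{cor:LT}. Given $a<\Lambda_d$, there is such an operator with $\lambda(H)\|u\|_\infty>a$. For $\mu$ slightly below $\lambda(H)$, the trace vanishes but $(\mu-a/u)_+$ does not. Given $a>1$, take $H=-\Delta+1$ on $\bbR^d$, for which $u=1$. For $1<\mu<a$, the trace is infinite but $(\mu-a/u)_+=0$. Both numerators are therefore optimal.

For Corollary~\ref{cor:Kato} we take $\mu=M$; if $M\leq0$, all three quantities vanish. Condition~\eqref{K} is provided by Proposition~\ref{prop:classes}(ii). Kato-class potentials are infinitesimally form bounded~\cite[Section A.2]{Simon}, so~\eqref{F} holds as well. More precisely, $V_-\leq-\frac12\Delta+m$ for some $m\geq0$. For $M\geq2m$, the pointwise inequality $\frac12(V+M)_+-(V+M)_-\geq\frac M2-V_-$ shows that~\eqref{F} holds with $\varepsilon=\frac12$. Hence $K$ and $\varepsilon$ depend only on $d$ for $M\geq\max\{M_0,2m\}$.
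\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFJM} D.~N. Arnold, G.~David, M.~Filoche, D.~Jerison and S.~Mayboroda. Localization of eigenfunctions via an effective potential. \emph{Comm. Partial Differential Equations} 44 (2019), 1186--1216.

\bibitem{ADJMF} D.~N. Arnold, G.~David, D.~Jerison, S.~Mayboroda and M.~Filoche. Effective confining potential of quantum states in disordered media. \emph{Phys. Rev. Lett.} 116 (2016), 056602.

\bibitem{AFMWZ} D.~N. Arnold, M.~Filoche, S.~Mayboroda, W.~Wang and S.~Zhang. The landscape law for tight binding Hamiltonians. \emph{Comm. Math. Phys.} 396 (2022), 1339--1391.

\bibitem{BFS1} S.~Bachmann, R.~Froese and S.~Schraven. Counting eigenvalues of Schr\"odinger operators using the landscape function. \emph{J. Spectr. Theory} 13 (2023), 1445--1472.

\bibitem{BFS2} S.~Bachmann, R.~Froese and S.~Schraven. Two-sided Lieb-Thirring bounds. arXiv:2403.19023.

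\bibitem{vdBC} M.~van den Berg and T.~Carroll. Hardy inequality and $L^p$ estimates for the torsion function. \emph{Bull. Lond. Math. Soc.} 41 (2009), 980--986.

\bibitem{Coulhon} T.~Coulhon. Ultracontractivity and Nash type inequalities. \emph{J. Funct. Anal.} 141 (1996), 510--539.

\bibitem{CS} T.~Coulhon and A.~Sikora. Gaussian heat kernel upper bounds via the Phragm\'en-Lindel\"of theorem. \emph{Proc. Lond. Math. Soc.} 96 (2008), 507--544. arXiv:math/0609429.

\bibitem{DFM} G.~David, M.~Filoche and S.~Mayboroda. The landscape law for the integrated density of states. \emph{Adv. Math.} 390 (2021), 107946.

\bibitem{Fefferman} C.~Fefferman. The uncertainty principle. \emph{Bull. Amer. Math. Soc.} 9 (1983), 129--206.

\bibitem{FM} M.~Filoche and S.~Mayboroda. Universal mechanism for Anderson and weak localization. \emph{Proc. Natl. Acad. Sci. USA} 109 (2012), 14761--14766.

\bibitem{FLW} R.~L. Frank, A.~Laptev and T.~Weidl. \emph{Schr\"odinger Operators: Eigenvalues and Lieb-Thirring Inequalities}. Cambridge University Press, 2022.

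\bibitem{FNR} R.~Fulsche, M.~Nursultanov and G.~Rozenblum. Negative eigenvalue estimates for the 1D Schr\"odinger operator with measure-potential. \emph{Ann. Henri Poincar\'e} 27 (2026), 569--607.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{Landis} E.~M. Landis. \emph{Second Order Equations of Elliptic and Parabolic Type}. American Mathematical Society, 1998.

\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{NR} M.~Nursultanov and G.~Rozenblum. Negative eigenvalue estimates for polyharmonic Schr\"odinger operators with measure-potentials: the subcritical case. arXiv:2607.20098.

\bibitem{Poggi} B.~Poggi. Applications of the landscape function for Schr\"odinger operators with singular potentials and irregular magnetic fields. arXiv:2107.14103.

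\bibitem{Simon} B.~Simon. Schr\"odinger semigroups. \emph{Bull. Amer. Math. Soc.} 7 (1982), 447--526.

\bibitem{Vogt} H.~Vogt. $L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds. \emph{Potential Anal.} 51 (2019), 37--47. arXiv:1611.03676.

\end{thebibliography}

\end{document}
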